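\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Gaussian random matrices with external source]
{Large $n$ limit of Gaussian random matrices with external source:
a proof by two inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Aptekarev, Bleher and Kuijlaars
on Gaussian Hermitian matrices whose external source has the eigenvalues
$\pm a$, each with multiplicity $n/2$. We write the correlation kernel by
means of Hermite's interpolation formula, and integrate over a vertical
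line and a Cassini oval $|t^2-a^2|=\mathrm{const}$. On each of these
curves the integrand obeys an elementary inequality. By dominated
convergence, the same two inequalities give the limiting density for all
$a>0$ and, for $0<a<1$, the sine kernel in the bulk and the Airy kernel
at the edge.
\end{abstract}

\maketitle

\section{Introduction}

Let $a>0$ and let $n$ be even. This paper concerns the probability measure
\begin{equation}\label{ensemble}
 \frac1{Z_n}\,e^{-n\Tr(\frac12M^2-AM)}\,dM
\end{equation}
on Hermitian matrices of size $n$, where $A$ has the eigenvalues $a$ and
$-a$, both with multiplicity $n/2$. The model goes back to Pastur
\cite{Pas} and to Br\'ezin and Hikami \cite{BH}. Its local eigenvalue
statistics were determined by Bleher and Kuijlaars \cite{BK2} for $a>1$,
and by Aptekarev, Bleher and Kuijlaars \cite{ABK} for $0<a<1$. Our purpose
is to prove the two theorems of \cite{ABK} by elementary means.

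We first recall the correlation kernel. By \cite[Section 3]{BK1}, there
are bases $P_0,\dots,P_{n-1}$ of the polynomials of degree less than $n$,
and $Q_0,\dots,Q_{n-1}$ of the span of the functions $y^je^{\pm nay}$,
$0\le j<n/2$, such that
$\int_\R P_j(y)Q_k(y)e^{-ny^2/2}dy=\delta_{jk}$. The correlation functions
of the eigenvalues are the determinants $\det(K_n(x_j,x_k))$, where
\begin{equation}\label{kernel}
 K_n(x,y)=e^{-n(x^2+y^2)/4}\sum_{j=0}^{n-1}P_j(x)Q_j(y).
\end{equation}
By \cite[Section 5]{BK1}, this is the kernel that is expressed in
\cite{ABK} through a $3\times3$ Riemann-Hilbert (RH) problem. We use no
other result from random matrix theory.

For real $x$, let $\pi\rho(x)$ be the largest imaginary part of a root
$\xi$ of
\begin{equation}\label{cubic}
 \xi^3-x\xi^2+(1-a^2)\xi+a^2x=0.
\end{equation}
Thus $\rho(x)\ge0$, with equality exactly when all roots are real.

\begin{theo}\label{theo1}
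For all $a>0$ and $x\in\R$,
\begin{equation}\label{density}
 \lim_{n\to\infty}\frac1nK_n(x,x)=\rho(x).
\end{equation}
The function $\rho$ is real analytic on the set $B=\{\rho>0\}$, and there
is $z_1>0$ for which the following hold.
\begin{enumerate}
\item[\rm(a)] If $0<a<1$, then $B=(-z_1,z_1)$, and for some $\rho_1>0$,
\begin{equation}\label{sqrt}
 \rho(x)=\frac{\rho_1}{\pi}|x\mp z_1|^{1/2}(1+o(1))
 \qquad\text{as }x\to\pm z_1,\ x\in B.
\end{equation}
\item[\rm(b)] If $a=1$, then $B=(-z_1,0)\cup(0,z_1)$. The behavior at
$\pm z_1$ is as in \eqref{sqrt}, and $\rho(x)=c|x|^{1/3}(1+o(1))$ as
$x\to0$, with $c>0$.
\item[\rm(c)] If $a>1$, then $B=(-z_1,-z_2)\cup(z_2,z_1)$ with
$0<z_2<z_1$, and $\rho$ has square root behavior at all four endpoints.
\end{enumerate}
\end{theo}

The main theorem is stated for the conjugated kernel
\begin{equation}\label{hatK}
 \hat K_n(x,y)=e^{n(h(x)-h(y))}K_n(x,y),
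\end{equation}
which has the same correlation functions as $K_n$.

\begin{theo}\label{theo2}
Suppose $0<a<1$. There is a real analytic function $h$ on $\R$,
independent of $n$, such that for all $u,v\in\R$ we have
\begin{enumerate}
\item[\rm(a)] at each point $x_0\in(-z_1,z_1)$,
\[
 \lim_{n\to\infty}\frac1{n\rho(x_0)}
 \hat K_n\Bigl(x_0+\frac u{n\rho(x_0)},x_0+\frac v{n\rho(x_0)}\Bigr)
 =\frac{\sin\pi(u-v)}{\pi(u-v)};
\]
\item[\rm(b)] at the edge, with $\rho_1$ as in \eqref{sqrt},
\begin{multline*}
 \lim_{n\to\infty}\frac1{(\rho_1n)^{2/3}}
 \hat K_n\Bigl(z_1+\frac u{(\rho_1n)^{2/3}},
               z_1+\frac v{(\rho_1n)^{2/3}}\Bigr)\\
 =\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\end{multline*}
\end{enumerate}
For $u=v$ the right-hand sides are defined by continuity.
\end{theo}

The proof in \cite{ABK} takes four transformations of the RH problem, a
global opening of lenses, an outer parametrix and four local ones.
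Shorter proofs start from the double contour integral for the kernel
\cite{BH,Jo1,BK3}, and they apply to general sources. Shcherbina
\cite{Sh1,Sh2} and Claeys, Neuschel and Venker \cite{CNV} integrate over a
vertical line and the curve traced out by the saddle points; see also
\cite{CP} for the edge and \cite{GR} for a recent treatment of the bulk.
The simplest argument that we know, and the closest to ours, is due to
Johansson \cite[Theorems 2.1 and 3.1]{Jo2}. In the bulk he solves a
differential equation to find a suitable contour, which is a hyperbola.
He deforms the closed contour into this unbounded one, and derives
quadratic bounds for the phase by integrating its derivative along the
contours. The edge requires a separate analysis.

For the ensemble \eqref{ensemble} these steps can be omitted. The kernel
comes from polynomial interpolation at $\pm a$, and the classical contours
for this interpolation are the Cassini ovals $|t^2-a^2|=\mathrm{const}$
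\cite[Chapter III]{Wal}. It turns out that these ovals, together with
vertical lines, are already the right contours for the large $n$ limit.
The estimates needed on them, \eqref{line} and \eqref{oval} below, follow
from $\log(1+w)\le w$ and from the positivity of a square. This one pair
of inequalities covers the bulk, its complement and the edge. We never
split off a neighborhood of a saddle point, and in the bulk we make no
local expansion of the phase.

\begin{remark}
The new ingredient is the use of the ovals, with the inequality
\eqref{oval}. The double integral and the vertical line are taken from the
works just cited. The interpolation form of the kernel is close to that of
Katori and Tanemura \cite{KT}. Obtaining the sine kernel as a residue
while the remaining integral tends to zero is a standard device, see
\cite{Jo1,Ok}. Unlike \cite{Jo2}, our argument depends on the special form
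of $A$, and we do not pursue rates of convergence.
\end{remark}

Section 2 collects the facts about the cubic equation. In Section 3 we
derive the integral formula, and in Section 4 the two inequalities.
The limits are taken in Section 5.

\section{The cubic equation}

Equation \eqref{cubic} says that $z(\xi)=x$, where
\begin{equation}\label{z}
 z(\xi)=\xi+\frac{\xi}{\xi^2-a^2},\qquad
 z'(\xi)=1-\frac{\xi^2+a^2}{(\xi^2-a^2)^2}.
\end{equation}
The critical points are given by
$\xi^2=a^2+\frac12\pm\frac12\sqrt{1+8a^2}$, and the product of these two
numbers is $a^2(a^2-1)$. The upper sign gives $\pm q$ with $q>0$ and
$q^2>a^2+1$. The lower sign gives real points only if $a\ge1$, and then we
call them $\pm p$, with $0\le p<a$. Put $z_1=z(q)$ and, for $a\ge1$,
$z_2=z(p)$.

The function $z$ is odd. On $(a,\infty)$ it decreases from $+\infty$ to
$z_1$ and then increases to $+\infty$. On $(-a,a)$ it runs from $+\infty$
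to $-\infty$ and is decreasing, except that for $a>1$ it increases on
$[-p,p]$. In that case $0<z_2<p<q<z_1$, while $p=z_2=0$ for $a=1$.
Hence the three roots of \eqref{cubic} are all real precisely when
\begin{equation}\label{outside}
 |x|\ge z_1,\qquad\text{or}\qquad a\ge1\text{ and }|x|\le z_2.
\end{equation}
This identifies the set $B$. On $B$ the roots are simple, so $\rho$ is
real analytic there.

As $x\in B$ tends to a boundary point $x_*$, the two non-real roots merge
at a real critical point $\xi_*$. Near it we can write
$z(\xi)=x_*+c\,\zeta^k$, where $c=z^{(k)}(\xi_*)/k!\ne0$ and
$\zeta=(\xi-\xi_*)(1+O(\xi-\xi_*))$ is a conformal coordinate that is real
for real $\xi$. Here $k=2$, unless $a=1$ and $x_*=0$, when
$z(\xi)=\xi^3/(\xi^2-1)$ and $k=3$. A non-real root corresponds to a
non-real $\zeta$ with $\zeta^k$ real, so that
$|\Im\zeta|=|\zeta|\sin(\pi/k)$. Therefore
\[
 \pi\rho(x)=\sin(\pi/k)\,|(x-x_*)/c|^{1/k}(1+o(1)).
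\]
This proves Theorem \ref{theo1} apart from \eqref{density}, with
\begin{equation}\label{gamma}
 \rho_1=\gamma^{-1/2},\qquad \gamma=\tfrac12z''(q)>0.
\end{equation}

\section{Integral formula for the kernel}

Let $g_y(t)=e^{-n(t-y)^2/2}$, and let $L$ be any vertical line, oriented
upwards. For a polynomial $P$, the Gaussian integrals
\[
 TP(t)=\sqrt{\frac n{2\pi}}\int_\R g_y(t)P(y)\,dy,\qquad
 T^{-1}P(x)=\frac1i\sqrt{\frac n{2\pi}}\int_Le^{n(s-x)^2/2}P(s)\,ds
\]
are equal to $e^{\partial^2/2n}P$ and $e^{-\partial^2/2n}P$, respectively.
So these two operators preserve degrees and are inverse to each other.
For entire $g$, let $\Pi g$ be the polynomial of degree less than $n$
whose derivatives of orders $0,\dots,n/2-1$ agree with those of $g$ at
$\pm a$. We claim that
\begin{equation}\label{interp}
 e^{n(x^2-y^2)/4}K_n(x,y)
 =\frac n{2\pi i}\int_Le^{n(s-x)^2/2}\,(\Pi g_y)(s)\,ds.
\end{equation}
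Fix $x$. As a function of $y$, the right-hand side is a linear combination
of the $g_y^{(j)}(\pm a)$ with $j<n/2$. It therefore has the form
$\sum_jc_jQ_j(y)e^{-ny^2/2}$. Integrating it against $P_j(y)$ gives
\[
 c_j=(T^{-1}\Pi\,TP_j)(x)=P_j(x),
\]
since $\Pi$ fixes polynomials of degree less than $n$. Now \eqref{interp}
follows from \eqref{kernel}.

For a complex number $\xi\ne\pm a$, let $L_\xi$ be the vertical line
through $\xi$, let
\[
 \Omega_\xi=\{t:|t^2-a^2|<|\xi^2-a^2|\},
\]
and let $\Gamma_\xi$ be the positively oriented boundary of $\Omega_\xi$.
This Cassini oval consists of one or two closed real analytic curves
(a figure eight if it passes through $0$). On a vertical line,
$|s^2-a^2|$ is a strictly increasing function of $|\Im s|$. So every
vertical line meets $\Gamma_\xi$ in at most two points, and
$L_\xi\cap\Omega_\xi$ is the open segment between $\bar\xi$ and $\xi$.

With $\omega(t)=(t^2-a^2)^{n/2}$, Hermite's formula reads
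\[
 \Pi g(s)=\mathbf 1_{\Omega_\xi}(s)\,g(s)
 +\frac1{2\pi i}\oint_{\Gamma_\xi}
   \frac{\omega(s)}{\omega(t)}\,\frac{g(t)}{s-t}\,dt,
 \qquad s\notin\Gamma_\xi.
\]
Indeed, by Cauchy's formula the right-hand side equals
$\frac1{2\pi i}\oint\frac{\omega(t)-\omega(s)}{t-s}
\frac{g(t)}{\omega(t)}dt$. This is a polynomial of degree less than $n$,
and in $\Omega_\xi$ it differs from $g$ by an analytic multiple of
$\omega$. We insert the formula into \eqref{interp} and put
\[
 E_x(t)=\omega(t)\,e^{n(t^2/2-xt)},\qquad
 \K_n(x,y)=e^{-n(x^2-y^2)/4}K_n(x,y).
\]
The result, valid for every $L$ and every $\xi\ne\pm a$, is
\begin{equation}\label{formula}
 \frac1n\K_n(x,y)=\frac1{2\pi i}\int_{L\cap\Omega_\xi}e^{n(y-x)s}\,ds
 +\frac1{(2\pi i)^2}\int_L\oint_{\Gamma_\xi}
   \frac{E_x(s)}{E_y(t)}\,\frac{dt\,ds}{s-t}.
\end{equation}

\section{Two inequalities}

We have $|E_x|=e^{nF_x}$, where
\[
 F_x(t)=\Re\bigl(\tfrac12t^2-xt\bigr)+\tfrac12\log|t^2-a^2|.
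\]
For $\xi=\alpha+i\beta\ne\pm a$ we set $m(\xi)=|\xi|^2+a^2$ and
\[
 \kappa(\xi)=\frac{|\xi|^2}{m(\xi)},\qquad
 \mu(\xi)=\frac{m(\xi)}{|\xi^2-a^2|^2}
 =\frac12\Bigl(\frac1{|\xi-a|^2}+\frac1{|\xi+a|^2}\Bigr).
\]
We claim that, for every real $x$,
\begin{align}
 F_x(s)-F_x(\xi)&\le-\tfrac12\bigl(1-\mu(\xi)\bigr)
   \bigl(|s|^2-|\xi|^2\bigr),&&s\in L_\xi,\label{line}\\
 F_x(t)-F_x(\xi)&\ge(\Re t-\alpha)
   \bigl(\kappa(\xi)(\Re t+\alpha)-x\bigr),&&t\in\Gamma_\xi,\label{oval}
\end{align}
and that \eqref{line} is strict for $s\ne\xi,\bar\xi$.

To prove \eqref{line}, put $\delta=|s|^2-|\xi|^2$. Since $\Re s=\alpha$,
we have $\Re(s^2-\xi^2)=-\delta$ and $|s\pm a|^2=|\xi\pm a|^2+\delta$.
The left-hand side of \eqref{line} is therefore
\[
 -\frac\delta2+\frac14\sum_\pm\log\Bigl(1+\frac\delta{|\xi\pm a|^2}\Bigr),
\]
and we apply $\log(1+w)<w$ for $w\ne0$.

To prove \eqref{oval}, put $D=(\Re t)^2-\alpha^2$. The quantity
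$|t^2-a^2|^2=m(t)^2-4a^2(\Re t)^2$ is constant on $\Gamma_\xi$, so
\[
 4a^2D=m(t)^2-m(\xi)^2\ge2m(\xi)\bigl(m(t)-m(\xi)\bigr).
\]
Hence $\frac12\Re(t^2-\xi^2)=D-\frac12(m(t)-m(\xi))\ge\kappa(\xi)D$.
This is \eqref{oval}, since the logarithms cancel.

It remains to choose $\xi$. Multiplying numerator and denominator in
\eqref{z} by $\bar\xi^2-a^2$, we find
$z(\xi)=(1-\mu(\xi))\xi+2\mu(\xi)\kappa(\xi)\alpha$. For real $\xi$ we also
have $z'(\xi)=1-\mu(\xi)$. Consequently, if $\xi$ is a non-real root of
\eqref{cubic} or a real critical point of $z$, then
\begin{equation}\label{saddle}
 \mu(\xi)=1,\qquad z(\xi)=2\kappa(\xi)\alpha.
\end{equation}
We now show that for each $x\in\R$ there is a point $\xi$ with
$\Im\xi=\pi\rho(x)$ such that
\begin{equation}\label{minimax}
 F_x(s)<F_x(\xi)\le F_x(t)\qquad
 \text{for }s\in L_\xi\setminus\{\xi,\bar\xi\},\ t\in\Gamma_\xi.
\end{equation}
Our $\xi$ will satisfy \eqref{saddle}, so the first inequality follows
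from \eqref{line}. For the second we check that the product in
\eqref{oval} is non-negative. Since $F_{-x}(-\bar t)=F_x(t)$, we may assume
$x\ge0$, and by \eqref{outside} there are three cases.
\begin{enumerate}
\item[(a)] If $\rho(x)>0$, let $\xi$ be the root of \eqref{cubic} in the
upper half-plane. The product equals $\kappa(\xi)(\Re t-\alpha)^2$.
\item[(b)] If $x\ge z_1$, let $\xi=q$. On $\Gamma_q$ we have
$|t|^2\le a^2+|t^2-a^2|=q^2$. As $2\kappa(q)q=z_1\le x$, both factors are
$\le0$.
\item[(c)] If $a\ge1$ and $0\le x\le z_2$, let $\xi=p$. On $\Gamma_p$ we
have $(\Re t)^2\ge\Re(t^2)\ge a^2-|t^2-a^2|=p^2$. As
$0\le x\le2\kappa(p)p$, both factors are $\ge0$ for $\Re t\ge p$, and both
are $\le0$ for $\Re t\le-p$.
\end{enumerate}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}}

Let $a>0$ and $x_0,u,v\in\R$, and let $\xi=\alpha+i\beta$ be the point
chosen in \eqref{minimax} for $x_0$. We use \eqref{formula} with
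$L=L_\xi$, $x=x_0+u/n$ and $y=x_0+v/n$. By \eqref{minimax}, the integrand
of the double integral has modulus
\[
 \frac{e^{n(F_{x_0}(s)-F_{x_0}(t))}\,e^{v\Re t-u\alpha}}{|s-t|}
 \le C\,\frac{e^{n(F_{x_0}(s)-F_{x_0}(\xi))}}{|s-t|},
\]
and for $s\ne\xi,\bar\xi$ this bound decreases to $0$ as $n\to\infty$.
The bound is integrable. Indeed, its numerator has Gaussian decay on $L$,
so its integral over $s$ is $O(1+|\log|\Re t-\alpha||)$, and
$\Re t-\alpha$ vanishes on $\Gamma_\xi$ at no more than two points, to
finite order. By dominated convergence only the first term of
\eqref{formula} survives:
\begin{equation}\label{sine}
 \lim_{n\to\infty}\frac1n\K_n\Bigl(x_0+\frac un,x_0+\frac vn\Bigr)
 =\frac1{2\pi i}\int_{\bar\xi}^{\xi}e^{(v-u)s}ds
 =e^{\alpha(v-u)}\,\frac{\sin\beta(u-v)}{\pi(u-v)}.
\end{equation}
Since $\beta=\pi\rho(x_0)$ and $\K_n(x,x)=K_n(x,x)$, the case $u=v=0$ is
\eqref{density}. Theorem \ref{theo1} is proved.

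\medskip

From now on $0<a<1$. Then $z$ maps $(-a,a)$ onto $\R$ with $z'<0$, so
\eqref{cubic} has a root $r(x)\in(-a,a)$ that is real analytic on all of
$\R$. We define
\[
 h(x)=-\frac12\int_0^xr(y)\,dy.
\]
By \eqref{hatK}, $\hat K_n(x,y)=e^{n(H(x)-H(y))}\K_n(x,y)$ with
$H(x)=h(x)+x^2/4$. The roots of \eqref{cubic} add up to $x$, so
$H'(x)=(x-r(x))/2$ is the mean of the two roots other than $r(x)$. It
equals $\alpha$ at a point $x_0\in(-z_1,z_1)$, and it equals $q$ at
$x_0=z_1$, where we put $\alpha=q$. In both cases Taylor's formula gives
\begin{equation}\label{gauge}
 \hat K_n(x,y)=(1+o(1))\,e^{n\alpha(x-y)}\K_n(x,y)
 \qquad\text{for }x,y=x_0+O(n^{-2/3}).
\end{equation}
Part (a) of Theorem \ref{theo2} follows from \eqref{gauge} and
\eqref{sine}, with $u,v$ replaced by $u/\rho(x_0)$, $v/\rho(x_0)$.

\medskip

For part (b), put $\ep=(\gamma n)^{-1/3}$, so that
$n\ep=(\rho_1n)^{2/3}$ by \eqref{gamma}. Let $x=z_1+u/(n\ep)$ and
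$y=z_1+v/(n\ep)$, with $n$ large. We use \eqref{formula} with the line
$L_{q+\ep}$ and the oval $\Gamma_{q-\ep}$. As in case (b) of Section 4,
the oval and its interior lie in the disk $|t|\le q-\ep$, so the first term
of \eqref{formula} is absent. We substitute $s=q+\ep\sigma$ and
$t=q+\ep\tau$, and write
\[
 \Phi_n(\sigma)=\frac{E_{z_1}(q+\ep\sigma)}{E_{z_1}(q)},\qquad
 C_n=\frac{\Gamma_{q-\ep}-q}{\ep}.
\]
Together with \eqref{gauge}, this gives
\begin{equation}\label{edge}
 \frac1{n\ep}\hat K_n(x,y)=\frac{1+o(1)}{(2\pi i)^2}
 \int_{1+i\R}\oint_{C_n}\frac{\Phi_n(\sigma)}{\Phi_n(\tau)}\,
 \frac{e^{v\tau-u\sigma}}{\sigma-\tau}\,d\tau\,d\sigma,
\end{equation}
where $\Re(\sigma-\tau)\ge2$. Since $E_{z_1}'/E_{z_1}=n(z-z_1)$ and
$z(t)-z_1=\gamma(t-q)^2+O((t-q)^3)$, we have
$\Phi_n(\sigma)\to e^{\sigma^3/3}$ locally uniformly.

The two inequalities provide a dominating function. First apply
\eqref{line} with $\xi=q+\ep$. For large $n$ we have
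$1-\mu(\xi)=z'(q+\ep)\ge\gamma\ep$, and so
\begin{equation}\label{dom1}
 |\Phi_n(\sigma)|\le|\Phi_n(1)|\,e^{-|\sigma-1|^2/2},
 \qquad\sigma\in1+i\R.
\end{equation}
Next apply \eqref{oval} with $\xi=q-\ep$. We have
$\kappa(\xi)<\kappa(q)$, $\kappa(q)>\frac12$ and $2\kappa(q)q=z_1$. Hence
for $|t|\le\xi$,
\[
 \kappa(\xi)(\Re t+\xi)\le2\kappa(q)(q-\ep)\le z_1-\ep,
 \qquad |t-\xi|^2\le2q(\xi-\Re t).
\]
Thus $F_{z_1}(t)-F_{z_1}(\xi)\ge\ep|t-\xi|^2/(2q)$ on $\Gamma_\xi$,
that is,
\begin{equation}\label{dom2}
 |\Phi_n(\tau)|\ge|\Phi_n(-1)|\,e^{|\tau+1|^2/(2q\gamma)},
 \qquad\tau\in C_n.
\end{equation}

Because $q^2-a^2>1>a^2$, the ovals $\Gamma_\xi$ with real $\xi$ near $q$
are smooth Jordan curves. They depend smoothly on $\xi$ and pass vertically
upwards through $\xi$. Parametrize $C_n$ by arc length as $\tau_n(\ell)$,
with $\tau_n(0)=-1$ and $|\ell|$ at most half the total length. Then
$\tau_n(\ell)\to-1+i\ell$ and $\tau_n'(\ell)\to i$ for each $\ell$, and by
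compactness $c|\ell|\le|\tau_n(\ell)+1|\le|\ell|$ with $c>0$ independent
of $n$. By \eqref{dom1} and \eqref{dom2}, the integrand in \eqref{edge} is
bounded by a fixed Gaussian in $(\Im\sigma,\ell)$. So \eqref{edge}
converges to
\[
 \frac1{(2\pi i)^2}\int_{1+i\R}\int_{-1+i\R}
 \frac{e^{\sigma^3/3-u\sigma}}{e^{\tau^3/3-v\tau}}\,
 \frac{d\tau\,d\sigma}{\sigma-\tau}
 =\int_0^\infty\Ai(u+\lambda)\Ai(v+\lambda)\,d\lambda.
\]
Here we used
$(\sigma-\tau)^{-1}=\int_0^\infty e^{-\lambda(\sigma-\tau)}d\lambda$ and
$\Ai(u)=\frac1{2\pi i}\int_{1+i\R}e^{\sigma^3/3-u\sigma}d\sigma$.
Finally, the Airy equation shows that
$(v-u)\Ai(u+\lambda)\Ai(v+\lambda)$ is the $\lambda$-derivative of
\[
 \Ai(u+\lambda)\Ai'(v+\lambda)-\Ai'(u+\lambda)\Ai(v+\lambda).
\]
The last integral is therefore the Airy kernel, and Theorem \ref{theo2}
is proved.

\end{document}
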